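\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\Can}{\{0,1\}^{\NN}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Erg}{Erg}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Exact minimal models for measured equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-smooth aperiodic countable Borel equivalence relation becomes Borel isomorphic to the orbit relation of a minimal subshift, once a suitable invariant null set is removed. The measure is arbitrary, and nothing is removed from the subshift. This solves the measure-theoretic form of the compact realization problem of Frisch, Kechris, Shinko and Vidny\'anszky.

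For an ergodic invariant measure of cost less than $n$, we obtain a strictly ergodic subshift over the free group of rank $n$, and one generator can be prescribed.

For compressible relations two generators are enough. This gives a continuum of minimal subshifts over $\FF_2$ which are incomparable for Borel reducibility, and a minimal subshift Borel isomorphic to truth-table equivalence.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and main motivations}
This paper is about equivalence relations whose classes are the orbits of a countable group of homeomorphisms of a compact space. Our first main result (Theorem \ref{ThA}) says that no single measure can tell them from the other non-smooth aperiodic countable Borel equivalence relations. This remains true if the action is required to be a minimal subshift. We have three motivations.

\bigskip
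The first one is the realization problem of Frisch, Kechris, Shinko and Vidny\'anszky \cite{FKSV}. They ask whether every non-smooth aperiodic countable Borel equivalence relation is Borel isomorphic to the orbit relation of a continuous action on a compact metrizable space, and they also consider minimal actions and subshifts. Their positive results include the hyperfinite relations, the free parts of the shifts $(\Can)^\Gamma$, and the universal compressible relations. These examples are extremal: they are as simple as possible, or universal for a large class. The difficulty in between is that a compactification adds new orbits, and the relation carried by these orbits may not fit into the one we started from. We solve the problem for all relations, up to a set which is null for a given measure.

\bigskip
The second one is the theory of topological models. By the Jewett--Krieger theorem \cite{Jewett,Krieger}, an ergodic transformation has a strictly ergodic model. Weiss \cite{Weiss} constructed minimal models for free measure preserving actions of all countable groups; see also Elek \cite{Elek}. These theorems model an action, which is finer than an orbit relation, but they discard a null set \emph{on both sides}. For $\ZZ$ this is harmless, since the discarded orbits always form a hyperfinite relation. For a free group nothing is said about them. Our models are \emph{exact}, in the sense that every orbit of the model is accounted for. Theorem \ref{ThB} is an exact Jewett--Krieger theorem for equivalence relations.

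\bigskip
The third one is the complexity of minimal subshifts. The rich structure of Borel reducibility among countable relations was found by means of ergodic theory, starting with Adams and Kechris \cite{AK}. Such results survive restriction to a conull set. Exact models therefore transfer them to minimal subshifts over $\FF_2$, see Corollary \ref{cor-antichain}.

\bigskip
Our proof does not compactify the given relation. We start from a minimal Cantor system whose orbit relation is hyperfinite, we place the given relation on it, and we add the missing identifications one compact set at a time. The main point is that a measure preserving homeomorphism between two nowhere dense compact sets extends to the whole space \emph{without creating any other identification} (Proposition \ref{prop-ext}).

The extension follows the scheme of Knaster and Reichbach \cite{KR}, and it uses the comparison of clopen sets of Glasner and Weiss \cite{GW}. Related extension results, for closed sets which are null for all invariant measures, are central in topological orbit equivalence \cite{GPS}. Our sets have positive measure, and this is what allows us to change the measured relation. The way we count generators in Theorem \ref{ThB} is adapted from Le Ma\^itre \cite{LM}.

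\subsection{Settings and results}

\subsubsection{Equivalence relations and measures}
A \emph{measure} is a Borel probability measure. A \emph{relation} is a Borel equivalence relation $E$ with countable classes on a standard Borel space $X$. We write $E|A$ for its restriction to a Borel set $A$, and $[A]_E$ for the union of the classes meeting $A$, which is again Borel. We write $E\cong F$ for Borel isomorphism and $E\oplus F$ for disjoint union. A \emph{reduction} of $E$ to $F$ is a Borel map $f$ such that $xEy\Leftrightarrow f(x)Ff(y)$. The orbit relation of a group $\Gamma$ is denoted by $E_\Gamma$.

The relation $E$ is \emph{aperiodic} if its classes are infinite, \emph{smooth} if it reduces to equality on $\RR$, and \emph{hyperfinite} if it is an increasing union of a sequence of relations with finite classes. An example is the tail relation $E_t$ on $\Can$, which identifies $ux$ and $vx$ for all finite words $u,v$.

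A measure is \emph{$E$-invariant} if it is preserved by every Borel bijection between Borel sets whose graph lies in $E$. The set of ergodic invariant measures is $\Erg(E)$. We call $E$ \emph{compressible} if it has no invariant measure. By Nadkarni's theorem (\cite{Nad}, \cite[4.3.1]{BK}) this agrees with the usual definition. The relation $E_t$ is compressible.

For an invariant measure $\mu$, $\cost_\mu(E)$ is the infimum of $\sum_k\mu(\dom\psi_k)$ over the countable families of Borel partial bijections $\psi_k$ which generate $E$ almost everywhere.

\subsubsection{Cantor systems and subshifts}
An action by homeomorphisms on a compact space is \emph{minimal} if all orbits are dense. It is \emph{strictly ergodic} if, in addition, it has exactly one invariant measure. For $2\le n\le\infty$, let $\FF_n$ be the free group of rank $n$. A \emph{subshift} over $\FF_n$ is a non-empty closed shift-invariant subset of $\{0,1\}^{\FF_n}$. Thus all our subshifts use two symbols.

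\subsubsection{Pieces and tame relations}

\begin{definition}
In a compact metrizable space, a \textbf{piece} is a homeomorphism between two compact subsets. A relation on a subset of this space is \textbf{tame} if it is a countable union of graphs of pieces.
\end{definition}

The orbit relation of a countable group of homeomorphisms is tame. The notion is more flexible than this example suggests, because the domain of a piece need not be open.

\subsubsection{Results}
In the first theorem, the measure is not assumed to be invariant, quasi-invariant or ergodic.

\begin{maintheorem}\label{ThA}
Let $E$ be a non-smooth aperiodic countable Borel equivalence relation on $X$, and let $\mu$ be a measure on $X$. There is an $E$-invariant Borel set $X'$ with $\mu(X')=1$ such that $E|X'$ is Borel isomorphic to the orbit relation of a minimal subshift over $\FF_\infty$.
\end{maintheorem}

Smooth relations have to be excluded. Indeed, the orbit relation of an infinite minimal system is never smooth, by Baire's theorem.

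The second theorem deals with ergodic invariant measures, and controls the number of generators.

\begin{maintheorem}\label{ThB}
Let $E$ be an aperiodic countable Borel equivalence relation on $X$ and let $\mu\in\Erg(E)$. Let $n=\infty$, or let $n\ge2$ be an integer with $\cost_\mu(E)<n$. Let $T$ be any strictly ergodic homeomorphism of a Cantor space $Z$.

Then there are an $E$-invariant Borel set $X'$ with $\mu(X')=1$ and an action of $\FF_n$ on $Z$ by homeomorphisms, whose first generator is $T$, and whose orbit relation on the whole of $Z$ is Borel isomorphic to $E|X'$.

In particular, $E|X'$ can be realized by a strictly ergodic subshift over $\FF_n$.
\end{maintheorem}

An action of $\FF_n$ has cost at most $n$. Hence finite cost is necessary and sufficient for a finitely generated exact model, and the rank is optimal whenever the cost is not an integer.

\bigskip
The next results concern compressible relations. There, no analogue of the cost obstruction exists.

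\begin{theorem}\label{th-two}
If $E$ is compressible, Theorem \ref{ThA} holds with $\FF_2$ in place of $\FF_\infty$.
\end{theorem}

\begin{corollary}\label{cor-antichain}
There is a continuum of minimal subshifts over $\FF_2$ such that the orbit relation of none of them is Borel reducible to that of another.
\end{corollary}

In the last result no set is discarded. The corresponding question for Turing equivalence is asked in \cite{FKSV}.

\begin{theorem}\label{th-tame}
Every non-smooth compressible tame relation on a subset of $\Can$ is Borel isomorphic to the orbit relation of a minimal subshift over $\FF_2$. This applies to truth-table equivalence.
\end{theorem}

\subsection{More general realizations}
Theorem \ref{ThA} applies to countably many measures at once, by taking a convex combination. The set $X'$ can also be made comeager for any given Polish topology on $X$ generating the Borel sets, see Subsection \ref{ss-cat}.

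We do not settle here the purely Borel question of \cite{FKSV}, in which one asks for $X'=X$ with $E$ arbitrary. Our method obtains tameness from Lusin's theorem, and this costs a null set.

\subsection{Plan of the paper}
Section \ref{sec-gen} lists the known results that we use and derives three lemmas from them. The last one says that every relation is tame on a conull set.

\medskip\noindent
Section \ref{sec-host} describes the minimal systems, called hosts, on which the relations will be placed.

\medskip\noindent
In Section \ref{sec-ext} we extend pieces to global homeomorphisms of a host.

\medskip\noindent
Theorem \ref{ThA} is proved in Section \ref{sec-A}, and Theorem \ref{ThB} in Section \ref{sec-B}.

\medskip\noindent
Section \ref{sec-more} contains the proofs of the results on compressible relations, the remark on category, and an example.

\section{Some general facts on countable Borel equivalence relations}\label{sec-gen}

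\subsection{Quoted results}
We use the following statements without proof.
\begin{itemize}
\item[(F1)] Every relation is the orbit relation of a countable group of Borel automorphisms \cite{FM}.
\item[(F2)] The set $\Erg(E)$ is a standard Borel space, and every invariant measure is an integral of its elements. Each $\mu\in\Erg(E)$ is the only invariant measure carried by some invariant Borel set. This is the ergodic decomposition theorem of Farrell and Varadarajan, see \cite[Section 3]{KM}.
\item[(F3)] If $A$ is Borel and $E|A$ is compressible, then $E|A\cong E|[A]_E$ \cite[Section 2]{DJK}.
\item[(F4)] Two non-smooth aperiodic hyperfinite relations $E$ and $F$ are Borel isomorphic as soon as $\Erg(E)$ and $\Erg(F)$ have the same cardinality \cite[Theorem 9.1]{DJK}.
\item[(F5)] The relation $E_t$ is hyperfinite. If $E$ is non-smooth, then $E|A\cong E_t$ for some Borel set $A$ (\cite{HKL} and \cite[Sections 7 and 8]{DJK}).
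\item[(F6)] Every aperiodic relation $E$ contains an aperiodic hyperfinite relation $F$, on the same space, with $\Erg(F)=\Erg(E)$ \cite[Chapter 2]{FKSV}.
\item[(F7)] Let $\mu\in\Erg(E)$ with $\cost_\mu(E)<c<\infty$, and let $F\subset E$ be aperiodic and hyperfinite. There are countably many Borel partial bijections $\psi_k$ with graphs in $E$ and $\sum_k\mu(\dom\psi_k)<c-1$ which, together with $F$, generate $E$ almost everywhere \cite[Lemme III.5]{Gab}.
\end{itemize}

\subsection{Absorption and saturation}
Our models will contain some superfluous orbits. The first lemma makes room for them.

\begin{lemma}\label{lem-abs}
Let $E$ be a non-smooth relation on $X$. There are an invariant Borel set $X_t$ with $E|X_t\cong E_t$ and a measure $\tau$ carried by $X_t$ with the following property. For every invariant Borel set $W$ with $\tau(W)=1$ and every compressible hyperfinite relation $J$,
$$(E|W)\oplus J\cong E|W.$$
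\end{lemma}

\begin{proof}
Take $A$ from (F5) and set $X_t=[A]_E$. Then $E|X_t\cong E_t$ by (F3). Let $\tau$ correspond to the uniform Bernoulli measure under this isomorphism. It has no atom, and it gives measure $0$ or $1$ to each invariant Borel set. So an invariant real Borel function on $W\cap X_t$ is constant almost everywhere and cannot separate the classes. Thus $E|(W\cap X_t)$ is non-smooth. It is also compressible and hyperfinite, and so is its disjoint union with $J$. These two relations are isomorphic by (F4). We extend the isomorphism by the identity on $W\setminus X_t$.
\end{proof}

\begin{lemma}\label{lem-skel}
Let $E$ be non-smooth and aperiodic. There is a non-smooth aperiodic hyperfinite relation $F\subset E$ on $X$ with $\Erg(F)=\Erg(E)$. Moreover,
$$E|Y\cong E|[Y]_E$$
for every $F$-invariant Borel set $Y$.
\end{lemma}

\begin{proof}
Take the relation given by (F6), and replace it by $E$ on $X_t$. The result $F$ is non-smooth, aperiodic and hyperfinite. Before and after this change, all ergodic invariant measures vanish on $X_t$. Hence $\Erg(F)=\Erg(E)$.

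Set $N=[Y]_E\cap[X\setminus Y]_E$. Each $\nu\in\Erg(F)$ vanishes on $Y$ or on $X\setminus Y$. Being $E$-invariant, it vanishes on the $E$-saturation of that set, so $\nu(N)=0$. By (F2), the $F$-invariant set $N\cap Y$ carries no $F$-invariant measure. Therefore $E|(N\cap Y)$ is compressible. Since $[N\cap Y]_E=N$, (F3) gives $E|(N\cap Y)\cong E|N$. Finally, $Y\setminus N=[Y]_E\setminus N$.
\end{proof}

\subsection{Tameness on a conull set}

\begin{lemma}\label{lem-lusin}
Let $\Lambda$ be a countable group of homeomorphisms of a compact metrizable space, and let $X$ be a $\Lambda$-invariant Borel subset. Let $E\supset E_\Lambda|X$ be a relation on $X$ and let $\mu$ be a measure on $X$. There is a $\Lambda$-invariant $\sigma$-compact set $Y\subset X$ such that $\mu(Y)=1$ and $E|Y$ is tame.
\end{lemma}

\begin{proof}
By (F1), $E$ is the union of the graphs of Borel automorphisms $\gamma_i$, $i\in\NN$. By Lusin's theorem there are compact sets $C_k\subset X$, with $\mu(C_k)\to1$, such that every $\gamma_i$ has a continuous restriction to every $C_k$. The set $\{x\in C_k:\gamma_ix\in C_l\}$ is compact, and the restriction of $\gamma_i$ to it is a piece $\phi_{ikl}$. The union of the graphs of these pieces is $E|C$, where $C=\bigcup_kC_k$.

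Set $Y=\Lambda C$. Since $E\supset E_\Lambda|X$, the relation $E|Y$ is the union of the graphs of the pieces $\lambda\circ\phi_{ikl}\circ\lambda'$, with $\lambda,\lambda'\in\Lambda$.
\end{proof}

\section{Description of the hosts}\label{sec-host}

\subsection{Comparison and cancellation}
Let $\Lambda$ be a countable group of homeomorphisms of a Cantor space $Z$. Let $M$ be the compact, possibly empty, set of $\Lambda$-invariant measures. A \emph{$\Lambda$-map} is a homeomorphism between two clopen sets which coincides near each point with an element of $\Lambda$. We write $A\sim B$ if there is a $\Lambda$-map from $A$ onto $B$. This is an equivalence relation on clopen sets, compatible with disjoint unions, and $A\sim B$ implies $\nu(A)=\nu(B)$ for all $\nu\in M$.

\begin{definition}
The system $(Z,\Lambda)$ is a \textbf{host} if the following conditions hold for all clopen sets $A,A',B,P,P'$.
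\begin{itemize}
\item[(H1)] The action is minimal and $E_\Lambda$ is hyperfinite.
\item[(H2)] If $B\ne\emptyset$ and $\nu(A)<\nu(B)$ for all $\nu\in M$, then $A$ is equivalent to a clopen subset of $B$.
\item[(H3)] If $A\subsetneq P$, $A'\subsetneq P'$, $A\sim A'$ and $P\sim P'$, then $P\setminus A\sim P'\setminus A'$.
\end{itemize}
\end{definition}

By minimality, each $\nu\in M$ has full support and no atom. We need three kinds of hosts.

\subsection{Thompson's group}\label{ss-V}
For a finite word $u$, let $[u]\subset\Can$ be the associated cylinder. Thompson's group $V$ consists of the homeomorphisms of $\Can$ which are locally of the form $ux\mapsto vx$. Any two non-empty clopen sets can be cut into the same number of cylinders. Applying this to the complements of $[u]$ and $[v]$, we see that $ux\mapsto vx$ extends to an element of $V$ whenever $u$ and $v$ are non-empty words.

It follows that $E_V=E_t$, that $M=\emptyset$, and that all non-empty clopen sets are equivalent. Hence $(\Can,V)$ is a host.

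\subsection{Minimal homeomorphisms}
The next lemma is well known, see \cite{GW}. We recall its proof.

\begin{lemma}\label{lem-Z}
If $T$ is a minimal homeomorphism of a Cantor space $Z$, then $(Z,\langle T\rangle)$ is a host.
\end{lemma}

\begin{proof}
The orbit relation of a $\ZZ$-action is hyperfinite \cite[Theorem 5.1]{DJK}. Given a non-empty clopen set $W$, the first return time to $W$ cuts $Z$ into finitely many clopen towers. We refine them so that each clopen set under consideration is a union of levels. Two levels of the same tower are equivalent.

For (H2), let $W$ shrink to a point, so that the minimal height tends to infinity. Suppose that for each $W$ some tower has at least as many levels in $A$ as in $B$. Then the uniform measures on orbit segments crossing these towers accumulate at some $\nu\in M$ with $\nu(A)\ge\nu(B)$, a contradiction. So for some $W$ every tower has fewer levels in $A$ than in $B$, which gives (H2).

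For (H3), the function $1_{P\setminus A}-1_{P'\setminus A'}$ is a finite sum of functions $\pm(1_C-1_{T^kC})$ with $C$ clopen. So it equals $u-u\circ T$ for a continuous function $u:Z\to\ZZ$. Choose $W$ on which $u$ is constant. The sum of $u-u\circ T$ along each tower is then zero. Hence each tower has as many levels in $P\setminus A$ as in $P'\setminus A'$.
\end{proof}

\subsection{A host with prescribed ergodic measures}\label{ss-theta}
To deal with non-ergodic measures, we use a sequence of constant length substitutions. The construction is a variant of the Toeplitz flows of Williams \cite{Williams}.

\subsubsection{The positions}
For $n\ge0$, let $L_n$ be a set with $2^{2n+1}$ elements which contains $\{0,1\}^n$. The elements of $\{0,1\}^n$ are called \emph{stray}, and the other ones \emph{ordinary}. Let $\rho$ be the uniform product measure on $\Omega=\prod_{n\geq 0}L_n$. Set
$$\Omega_m=\{\omega\in\Omega:\ \omega_n\text{ is ordinary for all }n\ge m\},\qquad \Omega_*=\bigcup_m\Omega_m.$$
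Each $\Omega_m$ is compact, and $\rho(\Omega_*)=1$ by the Borel--Cantelli lemma.

The symmetric group $\Lambda_n$ of $L_0\times\dots\times L_{n-1}$ acts on $\Omega$ through the first $n$ coordinates. The increasing union $\Lambda_\infty=\bigcup_n\Lambda_n$ preserves $\Omega_*$, and $\rho$ is its only invariant measure.

Let $\Theta\subset\Can$ be closed and non-empty. We let $\Lambda_\infty$ act on $\Theta\times\Omega$ through the second factor. Its orbit relation on $\Theta\times\Omega_*$ is aperiodic and hyperfinite, and its ergodic invariant measures are the $\delta_\theta\times\rho$, $\theta\in\Theta$. They have no atom, so this relation is non-smooth.

\subsubsection{The substitutions}
Let $\Theta_n$ be the set of prefixes of length $n$ of elements of $\Theta$. Fix surjections $r_n:\{0,1\}^n\to\Theta_n$. We replace each $v\in\Theta_{n+1}$ by the word $(s_n(v,l))_{l\in L_n}$ over $\Theta_n$, where
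$$s_n(v,l)=\begin{cases}\text{the prefix of length $n$ of $v$}&\text{if $l$ is ordinary,}\\ r_n(l)&\text{if $l$ is stray.}\end{cases}$$
Set
$$Z(\Theta)=\Big\{(v_n,\omega_n)_{n\ge0}\in\prod_{n\geq 0}(\Theta_n\times L_n):\ v_n=s_n(v_{n+1},\omega_n)\text{ for all }n\Big\}.$$
An element of $\Lambda_n$ acts on $Z(\Theta)$ by changing $(\omega_0,\dots,\omega_{n-1})$, keeping $(v_k,\omega_k)$ for $k\ge n$, and recomputing $v_{n-1},\dots,v_0$. This defines an action of $\Lambda_\infty$ by homeomorphisms.

For $\theta\in\Theta$ and $\omega\in\Omega_m$, let $\iota(\theta,\omega)$ be the unique point $(v_n,\omega_n)_n$ of $Z(\Theta)$ such that $v_n$ is a prefix of $\theta$ for all $n\ge m$. It does not depend on the choice of $m$.

\begin{lemma}\label{lem-theta}
The system $(Z(\Theta),\Lambda_\infty)$ is a host. The map $\iota:\Theta\times\Omega_*\to Z(\Theta)$ is equivariant, injective, not surjective, and continuous on each $\Theta\times\Omega_m$. The ergodic invariant measures of $Z(\Theta)$ are the $\iota_*(\delta_\theta\times\rho)$, $\theta\in\Theta$.
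\end{lemma}

\begin{proof}
Call \emph{$n$-cylinder} a set obtained by fixing $v_n$ and $\omega_0,\dots,\omega_{n-1}$. These sets are non-empty and form a basis of the topology. The $n$-cylinders with a given $v_n$ form an \emph{$n$-tower}, and $\Lambda_n$ permutes them transitively.

To bring a point into a given $n$-cylinder, we replace its coordinates $\omega_0,\dots,\omega_{n-1}$ by the required ones, and $\omega_n$ by a stray element which $r_n$ sends to the required $v_n$. So the action is minimal. The space is infinite, hence it is a Cantor space. The orbit relation is hyperfinite since the groups $\Lambda_n$ are finite.

For large $n$, a given $\Lambda_\infty$-map coincides with an element of $\Lambda_n$ on each $n$-cylinder of its domain. Thus $A\sim B$ if and only if, for all large $n$, each $n$-tower has as many cylinders in $A$ as in $B$. This gives (H3). For (H2), suppose that for infinitely many $n$ some $n$-tower has at least as many cylinders in $A$ as in $B$. The uniform measures on $\Lambda_n$-orbits in these towers accumulate at an invariant measure $\nu$ with $\nu(A)\ge\nu(B)$. We conclude as in Lemma \ref{lem-Z}.

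Equivariance, injectivity and the continuity statement follow from the definition of $\iota$. Since $\Theta$ is closed, the image of $\iota$ is the preimage of $\Omega_*$ under the projection $Z(\Theta)\to\Omega$. This projection is onto, because its image is compact and dense. So $\iota$ is not onto. The projection sends every invariant measure to $\rho$. Hence every invariant measure is carried by the image of $\iota$, and the last assertion follows.
\end{proof}

\section{Extension of pieces}\label{sec-ext}
In this section $(Z,\Lambda)$ is a host, and we fix a compatible metric on $Z$. A piece $\phi:D\to D'$ of $Z$ is called \emph{balanced} if $D$ and $D'$ are nowhere dense and
$$\nu(\phi(A))=\nu(A)\qquad\text{for all $\nu\in M$ and all Borel sets $A\subset D$.}$$

\subsection{Equivalent neighborhoods}

\begin{lemma}\label{lem-nbhd}
Let $\phi:D\to D'$ be balanced, and let $K\subset D$ be compact and non-empty. Let $U\supset K$ and $U'\supset\phi(K)$ be clopen. There are clopen sets $Q\sim Q'$ with
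$$K\subset Q\subsetneq U\qquad\text{and}\qquad\phi(K)\subset Q'\subsetneq U'.$$
\end{lemma}

\begin{proof}
Since $K$ and $\phi(K)$ are nowhere dense, we can first replace $U$ and $U'$ by strictly smaller clopen neighborhoods. So it is enough to obtain non-strict inclusions.

We use two remarks. First, a compact nowhere dense set has strictly smaller measure than each of its clopen neighborhoods, for every $\nu\in M$, because $\nu$ has full support. Second, let $C$ be compact and $B$ clopen, with $\nu(C)<\nu(B)$ for all $\nu\in M$. Then every small enough clopen set $W\supset C$ satisfies $\nu(W)<\nu(B)$ for all $\nu\in M$. Indeed, the open sets $\{\nu:\nu(W)<\nu(B)\}$ increase as $W$ decreases to $C$, and they cover the compact set $M$.

All inequalities below hold for every $\nu\in M$. We have $\nu(K)=\nu(\phi(K))<\nu(U')$. So there is a clopen set $Q$ with $K\subset Q\subset U$ and $\nu(Q)<\nu(U')$. Next, $\nu(\phi(K))=\nu(K)<\nu(Q)$. So there is a clopen set $W'$ with $\phi(K)\subset W'\subsetneq U'$ and $\nu(W')<\nu(Q)$. By (H2), $W'\sim W$ for some clopen set $W\subset Q$. Then
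$$\nu(Q\setminus W)=\nu(Q)-\nu(W')<\nu(U'\setminus W').$$
By (H2) again, $Q\setminus W\sim W''$ for some clopen set $W''\subset U'\setminus W'$. We take $Q'=W'\cup W''$.
\end{proof}

\subsection{The extension}

\begin{proposition}\label{prop-ext}
Let $\phi:D\to D'$ be balanced, and let $P$ be a clopen set containing $D\cup D'$. There is a homeomorphism $g$ of $P$ such that
$$g|_D=\phi\qquad\text{and}\qquad g(z)\in\Lambda z\quad\text{for all }z\in P\setminus D.$$
\end{proposition}

\begin{proof}
We may assume that $D\ne\emptyset$. A \emph{box} is a pair $(Q,Q')$ of clopen subsets of $P$ such that
$$Q\sim Q',\qquad D\cap Q\neq\emptyset,\qquad\phi(D\cap Q)=D'\cap Q'.$$
For instance, $(P,P)$ is a box.

\medskip\noindent
$\bullet$ \emph{Subdivision of a box.} Let $(Q,Q')$ be a box and let $\varepsilon>0$. Cut $D\cap Q$ into non-empty compact sets $K_1,\dots,K_r$ such that each $K_i$ and each $\phi(K_i)$ has diameter less than $\varepsilon$. Choose disjoint clopen neighborhoods $U_i\subset Q$ of the $K_i$, and disjoint clopen neighborhoods $U'_i\subset Q'$ of the $\phi(K_i)$, all of diameter less than $\varepsilon$.

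Lemma \ref{lem-nbhd} gives $Q_i\sim Q_i'$ with $K_i\subset Q_i\subsetneq U_i$ and $\phi(K_i)\subset Q_i'\subsetneq U'_i$. We have $D\cap Q_i=K_i$ and $D'\cap Q_i'=\phi(K_i)$. So the pairs $(Q_i,Q_i')$ are boxes, which we call the \emph{children} of $(Q,Q')$. By (H3), the two \emph{remainders} of $(Q,Q')$ are equivalent:
$$Q\setminus\bigcup_iQ_i\ \sim\ Q'\setminus\bigcup_iQ_i'.$$
We define $g$ on the first remainder to be a $\Lambda$-map onto the second one.

\medskip\noindent
$\bullet$ \emph{The tree of boxes.} We start from $(P,P)$ at generation $0$, and we subdivide each box of generation $k$ with $\varepsilon=2^{-k}$. At each generation, the sets $Q$ are disjoint, they cover $D$, and they all meet $D$. Their diameters tend to zero. So their union decreases to $D$, and the first remainders of all the boxes form a partition of $P\setminus D$. In the same way, the second remainders form a partition of $P\setminus D'$.

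Setting $g=\phi$ on $D$, we obtain a bijection of $P$, which sends $Q$ onto $Q'$ for every box $(Q,Q')$ of the tree. It is continuous at the points of $P\setminus D$, because the remainders are clopen. If $z\in D$, then at each generation there is a box $(Q,Q')$ with $z\in Q$. The set $Q$ is a neighborhood of $z$, and the diameter of $g(Q)=Q'$ tends to zero. So $g$ is continuous at $z$. Since $P$ is compact, $g$ is a homeomorphism.
\end{proof}

\subsection{Admissible relations}

\begin{definition}
A relation $R$ on a set $Y\subset Z$ is \textbf{admissible} if
\begin{enumerate}
\item $Y$ is $\Lambda$-invariant and $Y\ne Z$,
\item $R$ is tame and contains $E_\Lambda|Y$,
\item every $\nu\in M$ is carried by $Y$ and is $R$-invariant.
\end{enumerate}
In this case we set $\ol R=R\cup E_\Lambda$, which is a relation on $Z$.
\end{definition}

We point out two consequences. First, $Y$ misses a dense orbit, so its compact subsets are nowhere dense. Hence \emph{every piece whose graph lies in $R$ is balanced}. Second, no invariant measure is carried by $Z\setminus Y$. Hence
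\begin{equation}\label{eq-bar}
\ol R=R\oplus J,\qquad\text{where $J=E_\Lambda|(Z\setminus Y)$ is compressible and hyperfinite.}
\end{equation}

\begin{proposition}\label{prop-real}
If $R$ is admissible, then $\ol R=E_\Gamma$ for some countable group $\Gamma\supset\Lambda$ of homeomorphisms of $Z$. Moreover, $\ol R$ is Borel isomorphic to the orbit relation of a minimal subshift over $\FF_\infty$.
\end{proposition}

\begin{proof}
Write $R$ as the union of the graphs of pieces $\phi_i$, $i\in\NN$. Extend each $\phi_i$ to a homeomorphism $g_i$ of $Z$ by Proposition \ref{prop-ext}. Let $\Gamma$ be generated by the $g_i$ and by the countably many $\Lambda$-maps from $Z$ onto $Z$. The graphs of these generators lie in $\ol R$, and they cover it. Thus $E_\Gamma=\ol R$.

Fix a clopen set $U$ different from $\emptyset$ and $Z$. Let $x\ne y$ be two points of $Z$. By minimality there are $\lambda,\lambda'\in\Lambda$ such that $\lambda x\in U$, $\lambda'y\notin U$, and the four points $x,y,\lambda x,\lambda'y$ are distinct. Take small clopen sets $A\ni x$ and $B\ni y$, exchange $A$ with $\lambda A$, and exchange $B$ with $\lambda'B$. This defines an element of $\Gamma$ which sends $x$ into $U$ and $y$ outside $U$.

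Let $\FF_\infty$ act on $Z$ through a surjection onto $\Gamma$. We have shown that the continuous equivariant map
\begin{equation}\label{eq-code}
z\longmapsto\big(1_U(\gamma^{-1}z)\big)_{\gamma}
\end{equation}
is injective. So it conjugates the action to a subshift, which is minimal because $\Lambda$ acts minimally.
\end{proof}

\section{Placing a relation on a host and proof of Theorem \ref{ThA}}\label{sec-A}

\subsection{Choice of the host}

\begin{proposition}\label{prop-place}
Let $E$ be a non-smooth aperiodic relation on $X$, and let $\mu$ be a measure on $X$. There are a host, an admissible relation $R$, and an $E$-invariant Borel set $X'$ such that
$$\mu(X')=1\qquad\text{and}\qquad E|X'\cong\ol R.$$
If $E$ is compressible, the host can be $(\Can,V)$. If $E$ has exactly one invariant measure, the host can be given by any strictly ergodic homeomorphism of a Cantor space.
\end{proposition}

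\begin{proof}
Let $\tau$ and $F$ be given by Lemmas \ref{lem-abs} and \ref{lem-skel}. We replace $\mu$ by $\frac12(\mu+\tau)$, so that conull sets are also $\tau$-conull.

It is enough to find an $F$-invariant Borel set $Y$ with $\mu(Y)=1$ such that $E|Y$ is isomorphic to an admissible relation $R$. Indeed, with $X'=[Y]_E$, Equality \eqref{eq-bar}, Lemma \ref{lem-skel} and Lemma \ref{lem-abs} then give
$$\ol R\ \cong\ (E|Y)\oplus J\ \cong\ (E|X')\oplus J\ \cong\ E|X'.$$

\medskip\noindent
$\bullet$ \emph{At most one invariant measure.} Let $(Z,\Lambda)$ be the host proposed in the statement. It has as many invariant measures as $F$. Removing one orbit from $Z$ changes neither this number nor the non-smoothness. By (F4), we may therefore assume that $X$ is the complement of an orbit in $Z$, and that $F=E_\Lambda|X$.

The $\Lambda$-invariant measure, if it exists, is $E$-invariant. We apply Lemma \ref{lem-lusin} to the average of $\mu$ and this measure, or to $\mu$ alone if it does not exist. We get a set $Y$ for which $E|Y$ is admissible.

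\medskip\noindent
$\bullet$ \emph{Several invariant measures.} Here one application of Lusin's theorem may not take care of all the invariant measures. So we apply it first, and we choose the host afterwards.

By (F2), there is a non-empty closed set $\Theta'\subset\Can$ with the same cardinality as $\Erg(F)$. By (F4), we may assume that $X=\Theta'\times\Omega_*$ and that $F$ is the orbit relation of $\Lambda_\infty$. Each measure $\delta_\theta\times\rho$ is then $E$-invariant.

Let $\eta$ be the projection of $\mu$ on $\Theta'$. We apply Lemma \ref{lem-lusin}, in the compact space $\Theta'\times\Omega$, to the measure $\frac12(\mu+\eta\times\rho)$. Let $Y_0$ be the resulting set. By Fubini's theorem, the Borel set
$$\{\theta\in\Theta':\ (\delta_\theta\times\rho)(Y_0)=1\}$$
has $\eta$-measure $1$. It thus contains disjoint compact sets $K_1,K_2,\dots$, with $K_1\ne\emptyset$, whose union $K$ has $\eta$-measure $1$. The set
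$$Y=Y_0\cap(K\times\Omega_*)$$
is $F$-invariant, and $\mu(Y)=1$.

We now make $K$ compact, by letting the $K_k$ converge to a point $p\in K_1$. Define $j:K\to\Can\times\Can$ by
$$j(\theta)=(\theta,0^\infty)\ \text{ on }K_1,\qquad j(\theta)=(p,0^k1\theta)\ \text{ on }K_k\text{ for }k\ge2.$$
This map is injective, it is continuous on each $K_k$, and its image $\Theta$ is closed. We identify $\Can\times\Can$ with $\Can$, and we take $Z(\Theta)$ as the host. The map
$$f:K\times\Omega_*\to Z(\Theta),\qquad f(\theta,\omega)=\iota(j(\theta),\omega),$$
is equivariant and injective, and it is continuous on each compact set $K_k\times\Omega_m$. Let $R$ be the image of $E|Y$ under $f$. It is a relation on $f(Y)$, and we check that it is admissible.

The set $f(Y)$ is invariant, and it is not the whole of $Z(\Theta)$ by Lemma \ref{lem-theta}. The relation $R$ contains $E_{\Lambda_\infty}|f(Y)$. To see that it is tame, write $E|Y_0$ as a countable union of graphs of pieces $\phi$. Restrict each $\phi$ to the compact sets
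$$\{x\in\dom\phi:\ x\in K_k\times\Omega_m,\ \phi(x)\in K_{k'}\times\Omega_{m'}\}.$$
The graphs of these restrictions have union $E|Y$, and their conjugates by $f$ are pieces.

Finally, by Lemma \ref{lem-theta}, the ergodic measures of the host are the $f_*(\delta_\theta\times\rho)$ with $\theta\in K$. They are carried by $f(Y)$ and are $R$-invariant. By (F2), the same holds for all invariant measures of the host.
\end{proof}

\subsection{Proof of Theorem \ref{ThA}}
Proposition \ref{prop-place} gives an invariant conull Borel set $X'$ with $E|X'\cong\ol R$. By Proposition \ref{prop-real}, $\ol R$ is Borel isomorphic to the orbit relation of a minimal subshift over $\FF_\infty$. \qed

\section{Number of generators and proof of Theorem \ref{ThB}}\label{sec-B}
In this section the host is given by a strictly ergodic homeomorphism $T$ of $Z$, with invariant measure $\nu$. We write $\Lambda=\langle T\rangle$, and $R$ is an admissible relation on $Y\subset Z$.

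\subsection{Generating everywhere}
The cost only provides generators almost everywhere. We need generators on all of $Y$.

\begin{lemma}\label{lem-cost}
Assume that $\cost_\nu(R)<n<\infty$. There are countably many pieces $\phi_i:D_i\to D_i'$ with graphs in $R$ and $\sum_i\nu(D_i)<n-1$ which, together with $T|_Y$, generate $R$ everywhere.
\end{lemma}

\begin{proof}
Take partial bijections $\psi_k$ given by (F7) for $E_\Lambda|Y\subset R$. Choose $\varepsilon>0$ with $\sum_k\nu(\dom\psi_k)+\varepsilon<n-1$. By Lusin's theorem, $\dom\psi_k$ is, up to a null set, a countable disjoint union of compact subsets on each of which $\psi_k$ is continuous. The corresponding pieces and $T|_Y$ generate a Borel relation $R'\subset R$. The $R$-saturation of a null set is null, so $R'$ and $R$ coincide on an $R$-invariant conull set.

Write $R$ as the union of the graphs of pieces $\chi_l$, $l\ge1$. The set
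$$\{y\in\dom\chi_l:\ (y,\chi_l(y))\notin R'\}$$
is null. We cover it by countably many clopen sets whose measures add up to less than $2^{-l}\varepsilon$, and we add to our family the restrictions of $\chi_l$ to these clopen sets. They are pieces. The relation generated by the new family and $T|_Y$ contains the graph of every $\chi_l$, so it equals $R$. The sum of the measures of the domains has increased by less than $\varepsilon$.
\end{proof}

\subsection{Packing pieces into one homeomorphism}

\begin{lemma}\label{lem-pack}
Let $\phi_i:D_i\to D_i'$, $i\ge1$, be pieces with graphs in $R$ such that $\sum_i\nu(D_i)<1$. There is a homeomorphism $g$ of $Z$, with graph in $\ol R$, such that the graph of each $\phi_i$ lies in the orbit relation of $\langle T,g\rangle$.
\end{lemma}

\begin{proof}
Set $\delta=1-\sum_i\nu(D_i)$. We identify $Z$ with the middle-thirds Cantor set. The distribution function of $\nu$ is continuous and $\RR\setminus Z$ is dense. So we can choose $t_0<t_1<\cdots$ in $\RR\setminus Z$, with $t_0<0$, such that the clopen sets $U_i=Z\cap(t_{i-1},t_i)$ satisfy
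$$\nu(D_i)<\nu(U_i)<\nu(D_i)+2^{-i}\delta.$$
They are disjoint, and their diameters tend to zero.

We have $\nu(D_i')=\nu(D_i)<\nu(U_i)$. By (H2), there are $\Lambda$-maps $\alpha_i$ and $\beta_i$, defined on clopen neighborhoods of $D_i$ and $D_i'$ respectively, with values in $U_i$. The piece $\beta_i\circ\phi_i\circ\alpha_i^{-1}$ has its graph in $R$, so it is balanced. Its domain and its range lie in $U_i$. Proposition \ref{prop-ext} extends it to a homeomorphism $g_i$ of $U_i$ with graph in $\ol R$.

Set $g=g_i$ on $U_i$, and let $g$ be the identity outside $\bigcup_iU_i$. This is a bijection. As the diameters of the $U_i$ tend to zero, it is a uniform limit of continuous maps, hence a homeomorphism. We have $\phi_i=\beta_i^{-1}\circ g\circ\alpha_i$ on $D_i$, which proves the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{ThB}}
By (F2), after restriction to an invariant conull Borel set, $\mu$ is the only invariant measure of $E$. It has no atom because $E$ is aperiodic, and it is ergodic, so $E$ is non-smooth. Proposition \ref{prop-place} gives an invariant conull Borel set $X'$ and an admissible relation $R$ in the host $(Z,\langle T\rangle)$, with $E|X'\cong\ol R$. If $n=\infty$, the action is provided by Proposition \ref{prop-real}.

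Assume that $n$ is finite. The isomorphism sends $\mu$ to $\nu$, so $\cost_\nu(R)<n$. Take the pieces $\phi_i$ of Lemma \ref{lem-cost}, and choose $\delta>0$ with
$$\sum_i\nu(D_i)<(n-1)(1-2\delta).$$
After cutting each piece along a fine clopen partition of $Z$, we may assume that $\nu(D_i)<\delta$ for all $i$.

We distribute the pieces, one after the other, among $n-1$ families. Each piece goes to a family for which the sum of the measures of the domains is currently the smallest. This sum is less than $1-2\delta$ before the addition, and less than $1-\delta$ after it. In the end, each family has sum at most $1-\delta$. Lemma \ref{lem-pack} turns the families into homeomorphisms $g_2,\dots,g_n$, and the orbit relation of $\langle T,g_2,\dots,g_n\rangle$ is exactly $\ol R$.

In both cases the action is strictly ergodic. Indeed, it preserves $\nu$, and $T$ alone is minimal and has no other invariant measure. For the last assertion, we choose for $(Z,T)$ an infinite strictly ergodic subshift of $\{0,1\}^\ZZ$, such as the Thue--Morse subshift. With $U=\{z:z_0=1\}$, the map \eqref{eq-code} into $\{0,1\}^{\FF_n}$ is injective, because the powers of $T$ already separate the points. \qed

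\section{Some further results}\label{sec-more}

\subsection{Two generators and proof of Theorem \ref{th-two}}
We use a theorem of Donoven and Harper \cite{DH}: for every $b\neq1$ in $V$, there is $a\in V$ such that $\langle a,b\rangle=V$. Theorem \ref{th-two} follows from Proposition \ref{prop-place} and the next statement.

\begin{proposition}\label{prop-two}
If $R$ is admissible in the host $(\Can,V)$, then $\ol R$ is Borel isomorphic to the orbit relation of a minimal subshift over $\FF_2$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop-real}, $\ol R$ is the orbit relation of a group of homeomorphisms $\{h_1,h_2,\dots\}$. For $i\ge1$ and $x\in\Can$, set
$$g(0^i10x)=0^i11\,h_i(x),\qquad g(0^i11x)=0^i10\,h_i^{-1}(x),$$
and let $g$ fix $0^\infty$ and all points of $[1]$. Then $g$ is a homeomorphism of order $2$, and the orbit relation of $\langle V,g\rangle$ is $\ol R$.

Let $b\in V$ be the element of order $3$ which fixes $[0]$ pointwise and permutes cyclically the prefixes $10$, $110$ and $111$. It commutes with $g$, so $\langle bg\rangle=\langle b,g\rangle$. If $\langle a,b\rangle=V$, we get $\langle a,bg\rangle=\langle V,g\rangle$. This defines a minimal action of $\FF_2$ with orbit relation $\ol R$. As in the proof of Proposition \ref{prop-real}, for $x\ne y$ some element of $V$ sends $x$ into $U=[1]$ and $y$ outside $U$. So \eqref{eq-code} conjugates this action to a subshift.
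\end{proof}

\subsection{Proof of Corollary \ref{cor-antichain}}
Adams and Kechris \cite[Section 4]{AK} construct a continuum of aperiodic relations $E_s$ on spaces $X_s$, with measures $\mu_s\in\Erg(E_s)$, having the following property. If $s\ne s'$, every Borel map $X_s\to X_{s'}$ which sends each $E_s$-class into an $E_{s'}$-class sends a $\mu_s$-conull set into a single class.

On $X_s\times\NN$, identify $(x,k)$ and $(y,l)$ when $xE_sy$. This relation is compressible and non-smooth. We apply Theorem \ref{th-two} to it, with the measure $\mu_s\times\delta_0$. The invariant set has the form $X_s'\times\NN$, with $X'_s$ invariant and conull. So the orbit relation of the subshift and $E_s|X_s'$ reduce to each other.

Suppose that $E_s|X_s'$ reduces to $E_{s'}|X_{s'}'$ with $s\ne s'$. Extend the reduction by a constant outside $X_s'$. The property above shows that $\mu_s$ is carried by one class. This is impossible, because $\mu_s$ has no atom. \qed

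\subsection{Proof of Theorem \ref{th-tame}}
Let $S$ be a non-smooth compressible tame relation on $A\subset\Can$. The relation $E_t$ is meager. By Mycielski's theorem \cite[19.1]{Kechris}, there is a Cantor set in $\Can$ which meets each $E_t$-class at most once. After applying a homeomorphism onto this Cantor set, we may assume that $A$ meets each $V$-orbit at most once.

Set $Y=VA$ and
$$R=\{(vx,v'y):\ v,v'\in V,\ (x,y)\in S\}.$$
This is a tame relation on $Y$ which contains $E_V|Y$, and $R|A=S$. The relation $E_V|Y$ is smooth, so $Y\ne\Can$. Therefore $R$ is admissible. By (F3) we have $R\cong S$. By \eqref{eq-bar} and Lemma \ref{lem-abs}, $\ol R\cong S\oplus J\cong S$. We conclude with Proposition \ref{prop-two}.

By the theorem of Trakhtenbrot and Nerode, $x$ and $y$ in $\Can$ are truth-table equivalent if and only if $\Phi(x)=y$ and $\Psi(y)=x$ for two everywhere defined computable maps $\Phi,\Psi:\Can\to\Can$. There are countably many such maps, and they are continuous. The restriction of $\Phi$ to $\{x:\Psi(\Phi(x))=x\}$ is a piece. Hence truth-table equivalence is tame. It contains $E_t$, so it is compressible. It is non-smooth for the same reason, since a subrelation of a smooth relation is smooth. \qed

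\subsection{Measure and category together}\label{ss-cat}
In the setting of Theorem \ref{ThA}, fix a Polish topology on $X$ which generates the Borel sets. There is an invariant comeager Borel set $G$ on which $E$ is hyperfinite and compressible \cite[Sections 12 and 13]{KM}. The set $X'$ constructed in Proposition \ref{prop-place} satisfies $\tau(X')=1$. Lemma \ref{lem-abs}, with $J=E|(G\setminus X')$, gives
$$E|(X'\cup G)\cong E|X'.$$
So, in Theorems \ref{ThA} and \ref{th-two}, the discarded set can be both null and meager.

\subsection{An example}
Let $p$ be a prime, and let $SL_3(\ZZ)$ act by translations on $SL_3(\ZZ_p)$ with its Haar measure. This action is free and ergodic, and its orbit relation has cost $1$ \cite{Gab}. Let $T$ be the shift on the Thue--Morse subshift $Z$. By Theorem \ref{ThB}, there is a single homeomorphism $g$ of $Z$ such that the orbits of $\langle T,g\rangle$, all of them included, form a Borel copy of the orbits of $SL_3(\ZZ)$ in an invariant conull subset of $SL_3(\ZZ_p)$.

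\end{document}
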